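\documentclass{article}

\usepackage{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\mi}{\setminus}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title{A short proof of Sauermann's theorem on subgraphs of minimum degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent For $k\geq 2$, a subgraph of minimum degree at least $k$ is forced by $(k-1)(n-k+2)+\binom{k-2}{2}$ edges on $n\geq k-1$ vertices. Settling a conjecture of Erd\H{o}s, Faudree, Rousseau and Schelp, Sauermann showed that one further edge forces such a subgraph on at most $(1-\eps_k)n$ vertices, where $\eps_k=\Omega(k^{-3})$. We give a short proof of her theorem, which also yields the better value $\eps_k=1/(28k^2)$.
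\end{abstract}

\section{Introduction}

For an integer $k\geq 2$, write
$$m_k(n)=(k-1)(n-k+2)+\binom{k-2}{2}=(k-1)n-\binom{k}{2}+1.$$
The role of this number is explained by an observation of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{efrs}.

\begin{fact}\label{fact}
If a graph has $n\geq k-1$ vertices and at least $m_k(n)$ edges, then one of its subgraphs has minimum degree at least $k$.
\end{fact}

Indeed, a graph with no such subgraph can be reduced to $k-1$ vertices by repeatedly deleting a vertex of degree less than $k$. So it has at most $(k-1)(n-k+1)+\binom{k-1}{2}=m_k(n)-1$ edges.

With exactly $m_k(n)$ edges, the subgraph may have to use every vertex, as it does in the join of $K_{k-2}$ with a cycle. The following conjecture from \cite{efrs} (see also \cite{erdos} for $k=3$) says that a single extra edge makes a positive proportion of the vertices dispensable.

\begin{conj}\label{conject}
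For each $k\geq 2$ there is an $\eps_k>0$ with the following property. If a graph has $n\geq k-1$ vertices and $m_k(n)+1$ edges, then some subgraph of minimum degree at least $k$ has at most $(1-\eps_k)n$ vertices.
\end{conj}

For fixed $k$, it was shown in \cite{efrs} that $\Omega(\sqrt n)$ vertices can be omitted, and Mousset, Noever and \v{S}kori\'{c} \cite{mns} raised this to $\Omega(n/\log n)$. Sauermann \cite{sauermann} then settled the conjecture, with $\eps_k=\Omega(k^{-3})$, by proving the next theorem. We know of no other proof of it. For recent work on the corresponding question in denser graphs, see \cite{hjjs}.

\begin{theo}[Sauermann \cite{sauermann}]\label{thm-s}
Let $k\geq 2$ and $t$ be integers with $1\leq t\leq \frac{(k-2)(k+1)}{2}-1$. If a graph has $n\geq k-1$ vertices and at least $(k-1)n-t$ edges, then some subgraph of minimum degree at least $k$ has at most $\bigl(1-1/\max(10^4k^2,100kt)\bigr)n$ vertices.
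\end{theo}

We give a much shorter argument, and it proves a stronger statement.

\begin{theo}\label{thm}
Let $k\geq 2$. If a graph has $n\geq k-1$ vertices and at least $m_k(n)+1$ edges, then some subgraph of minimum degree at least $k$ has at most
$$\left(1-\frac{1}{28k^2}\right)n$$
vertices.
\end{theo}

The upper bound on $t$ in Theorem \ref{thm-s} equals $\binom k2-2$, so $(k-1)n-t\geq m_k(n)+1$. Hence Theorem \ref{thm} implies Theorem \ref{thm-s} for all $t$ at once, and it gives Conjecture \ref{conject} with $\eps_k$ of order $k^{-2}$.

The outline of the proof comes from the earlier papers. As in \cite{efrs}, graphs with few vertices of degree $k$ are treated directly. As in \cite{mns}, the vertices of degree $k$ are covered by \emph{good sets}, any one of which can be deleted, and obstacles to deleting several of them are charged to a shortage of edges. From \cite{sauermann} we take the lower bound on the number of edges meeting a set in a minimal counterexample. We also take from there the idea of growing $O(k)$ disjoint deletable sets, giving priority to large good sets and keeping track of the edges lost.

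What is new is the way these sets are grown. We add one good set at a time, and we show that this is possible by one extremal choice followed by an edge count (Lemma \ref{extend}). This replaces the main part of \cite{sauermann}: the dyadic classes of good sets, the colouring with lists and its seven invariants, and the inductive proof of \cite[Lemma 3.1]{sauermann} by means of shadows. The only result we use without proof is Tur\'an's theorem.

\textit{Organization.} Section \ref{sect2} reduces Theorem \ref{thm} to Lemma \ref{extend}, and Section \ref{sect3} proves that lemma. The appendix contains the short argument for graphs with few vertices of degree $k$.

\textit{Notation.} Graphs are finite and simple, and subgraphs have at least one vertex. For disjoint vertex sets $X$ and $Y$, the number of edges between them is $e(X,Y)$. We call $X$ and $Y$ \emph{separated} if they are disjoint and $e(X,Y)=0$. In formulas we write $v$ for $\{v\}$.

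\section{Proof of Theorem \ref{thm}}\label{sect2}

Fix $k\geq 2$ and put $\eps=1/(28k^2)$. Suppose that the theorem fails, and let $G$ be a counterexample whose vertex set $V$ has the least possible size $n$. After deleting edges we may assume that $e(G)=m_k(n)+1$. Since $m_k(k-1)>\binom{k-1}{2}$, we have $n\geq k$, and so
\begin{equation}\label{room}
2\eps n<n/k\leq n-k+1.
\end{equation}

For $X\su V$ define
$$f(X)=(\text{number of edges with at least one end in }X)-(k-1)|X|.$$
Thus $f(\emptyset)=0$, $f(v)=\deg(v)-k+1$, and
\begin{equation}\label{remain}
e(G-X)=m_k(n-|X|)+1-f(X).
\end{equation}
An edge meets both $X$ and $Y$ exactly when it meets $X\cap Y$ or joins $X\mi Y$ to $Y\mi X$. Therefore
\begin{equation}\label{submod}
f(X\cup Y)=f(X)+f(Y)-f(X\cap Y)-e(X\mi Y,Y\mi X).
\end{equation}
In particular, $f$ is additive on separated sets.

\begin{claim}[compare Claims 2.1 and 2.5 in \cite{sauermann}]\label{basic}
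Let $X\su V$.
\begin{itemize}
\item[(i)] If $1\leq |X|\leq n-k+1$, then $f(X)\geq 1$, and equality implies $|X|<\eps n$.
\item[(ii)] In all cases, $f(X)\geq -k^2$.
\end{itemize}
\end{claim}

\begin{proof}
In (i), the graph $G-X$ has at least $k-1$ vertices. If $f(X)\leq 0$, then by (\ref{remain}) it is a smaller counterexample, which is impossible. If $f(X)=1$, then by (\ref{remain}) and Fact \ref{fact} it has a subgraph of minimum degree at least $k$. This subgraph has more than $(1-\eps)n$ vertices, so $|X|<\eps n$.

For (ii), we may assume by (i) that $G-X$ has fewer than $k-1$ vertices. Then $e(G-X)\leq (k-1)(n-|X|)$, and (\ref{remain}) gives $f(X)\geq 2-\binom k2\geq -k^2$.
\end{proof}

Part (i), applied to single vertices, shows that $G$ has minimum degree at least $k$. We will reach a contradiction by showing that the following variant of \cite[Lemma 4]{efrs} applies to $G$. It is proved in the appendix.

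\begin{lem}\label{few}
Let $H$ be an $n$-vertex graph of minimum degree at least $k$ in which at most $\frac{n}{2k}$ vertices have degree $k$. Then some subgraph of $H$ of minimum degree at least $k$ has at most $\left(1-\frac{1}{7k^2}\right)n$ vertices.
\end{lem}

The next definition is a non-recursive substitute for the maximal good sets of \cite{mns}.

\begin{defi}
A \emph{good set} is an inclusion-maximal set $D\su V$ with $|D|\leq n-k+1$ and $f(D)=1$.
\end{defi}

Every vertex of degree $k$ lies in a good set. By Claim \ref{basic}, every good set $D$ satisfies $1\leq |D|<\eps n$.

\begin{claim}\label{good}
Distinct good sets are separated. If $D$ is good and $v\notin D$, then $e(v,D)<f(v)$.
\end{claim}

\begin{proof}
Let $D$ be good, and let $W$ be another good set or a single vertex outside $D$. Then $D\cup W$ strictly contains $D$ and has fewer than $2\eps n$ vertices. By (\ref{room}), Claim \ref{basic} and the maximality of $D$, we have $f(D\cup W)\geq 2$. Now (\ref{submod}) gives
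$$f(D\cap W)+e(D\mi W,W\mi D)\leq f(W)-1.$$
For $W=\{v\}$ this is the second assertion. If $W$ is good, the right-hand side is $0$. Then $D\cap W=\emptyset$ by Claim \ref{basic}(i), and hence $e(D,W)=0$.
\end{proof}

So we can partition $V$ into \emph{blocks}: each good set is a block, and each remaining vertex is a block by itself. Every block $B$ has $f(B)\geq 1$.

\begin{defi}[compare Definition 4.1 in \cite{sauermann}]
A set $X\subsetneq V$ is \emph{closed} if it is a union of blocks and $e(B,X)<f(B)$ for every block $B$ disjoint from $X$.
\end{defi}

The empty set is closed, and by Claim \ref{good} so is every good set.

\begin{claim}\label{closed}
If $X$ is closed, then every good set not contained in $X$ is separated from $X$, and $|X|<\eps n$.
\end{claim}

\begin{proof}
A good set $D\not\su X$ is disjoint from $X$, and $e(D,X)<f(D)=1$. So its vertices keep all their neighbours in $G-X$. Any other vertex $v\notin X$ is a block, and it loses at most $f(v)-1=\deg(v)-k$ neighbours. Thus $G-X$ is non-empty and has minimum degree at least $k$. As $G$ is a counterexample, $|X|<\eps n$.
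\end{proof}

The heart of the proof is the following lemma, which is proved in Section \ref{sect3}.

\begin{lem}\label{extend}
Let $X_1,\dots,X_{7k}$ be pairwise separated closed sets with union $X$. Let $\D$ be a family of $s\geq 1$ good sets disjoint from $X$, and suppose that $f(X)\leq s$. Then for some $i$ and some $D\in\D$ there is a closed set $Y\supseteq X_i\cup D$ that is separated from all $X_j$ with $j\neq i$ and satisfies $f(Y)\leq f(X_i)+1$.
\end{lem}

To deduce the theorem, we grow pairwise separated closed sets $X_1,\dots,X_{7k}$, all initially empty, and write $X$ for their current union. Step $s$, for $s=1,2,\dots$, is as follows. If fewer than $s$ good sets are disjoint from $X$, stop. Otherwise apply Lemma \ref{extend} to the $s$ largest of them, breaking ties arbitrarily, and replace $X_i$ by $Y$. Each step increases $f(X)=\sum_i f(X_i)$ by at most $1$, so the hypothesis $f(X)\leq s$ always holds. The process stops because $X$ grows at every step.

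Let $U_1,\dots,U_r$ be the good sets disjoint from the final set $X$, where $|U_1|\geq\dots\geq|U_r|$. They were available throughout, so steps $1,\dots,r$ were all carried out. In step $s\leq r$, each of the $s$ largest available good sets had size at least $|U_s|$, so this step added at least $|U_s|$ vertices to $X$. Hence $|U_1|+\dots+|U_r|\leq |X|$. By Claim \ref{closed}, the number of vertices in good sets is therefore at most
$$2|X|\leq 2\cdot 7k\cdot\eps n=\frac{n}{2k}.$$
These vertices include all those of degree $k$. Lemma \ref{few} now shows that $G$ is not a counterexample, and Theorem \ref{thm} follows. \qed

\section{Proof of Lemma \ref{extend}}\label{sect3}

We try all choices of $i$ and $D$ simultaneously, letting each set $X_i\cup D$ grow until it is closed or runs into the others. Each collision provides an opportunity to decrease $f$. Since $f$ is bounded below, there are not enough collisions to stop every choice.

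By Claim \ref{closed}, the members of $\D$ are separated from all the $X_i$. If some $X_i$ is empty, we can thus take $Y$ to be any member of $\D$. Otherwise $1\leq|X_i|<\eps n$ for all $i$, so $f(X_i)\geq 1$ by Claim \ref{basic}, and
$$s\geq f(X)\geq 7k.$$

Set aside $k$ members of $\D$. The other $s-k$ members and the sets $X_1,\dots,X_{7k}$ will be called \emph{parts}. The parts are closed and pairwise separated, and their union $A$ satisfies $f(A)\leq 2s$. Let $P$ be the set of pairs $p=(i,D)$, where $1\leq i\leq 7k$ and $D\in\D$ was not set aside, and write $A_p=X_i\cup D$. Then
\begin{equation}\label{many}
|P|=7k(s-k)\geq 6ks.
\end{equation}

Choose pairwise separated sets $Z_p\su V\mi A$ for $p\in P$, each a union of blocks, such that
\begin{equation}\label{choice}
Z_p\text{ is separated from }A\mi A_p\qquad\text{and}\qquad f(A_p\cup Z_p)\leq f(A_p),
\end{equation}
and such that $\sum_p|Z_p|$ is as large as possible. A choice exists, since we could take every $Z_p$ to be empty. Put $Y_p=A_p\cup Z_p$ and $Z=A\cup\bigcup_p Z_p$. By (\ref{submod}), the inequality in (\ref{choice}) says that $f(Z_p)\leq e(Z_p,A_p)$. Therefore
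\begin{equation}\label{fZ}
f(Z)=f(A)+\sum_{p\in P}\bigl(f(Z_p)-e(Z_p,A_p)\bigr)\leq 2s.
\end{equation}

For $p=(i,D)$, the set $Y_p$ is a union of blocks, it is separated from the non-empty sets $X_j$ with $j\neq i$, and $f(Y_p)\leq f(X_i)+1$. So it is enough to show that some $Y_p$ is closed. Suppose that none is. Then for each $p\in P$ we can fix a block $B_p$, disjoint from $Y_p$, with
\begin{equation}\label{witness}
e(B_p,Y_p)\geq f(B_p).
\end{equation}

\begin{claim}\label{collision}
The block $B_p$ is disjoint from $Z$ and has a neighbour in $Z\mi Y_p$.
\end{claim}

\begin{proof}
If $B_p$ meets $Z$, then it is contained in $A\mi A_p$ or in some $Z_q$ with $q\neq p$. In the first case $e(B_p,Y_p)=0$. In the second case all neighbours of $B_p$ in $Y_p$ lie in $A_p\cap A_q$, which is empty or a single part, and hence closed. Both cases contradict (\ref{witness}).

So $B_p$ is disjoint from $Z$. By (\ref{submod}) and (\ref{witness}) we have $f(Y_p\cup B_p)\leq f(Y_p)$. If $B_p$ had no neighbour in $Z\mi Y_p$, we could therefore add it to $Z_p$, contrary to maximality.
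\end{proof}

We now bound $|P|$ from above. Let $\B$ be the set of blocks that occur as $B_p$, and for $B\in\B$ put $x(B)=e(B,Z)-f(B)$. By (\ref{witness}) and Claim \ref{collision},
\begin{equation}\label{excess}
x(B_p)\geq e(B_p,Z\mi Y_p)\geq 1\qquad\text{for all }p\in P.
\end{equation}
Add the members of $\B$ to $Z$ one at a time. By (\ref{submod}), adding $B$ decreases $f$ by at least $x(B)$. So (\ref{fZ}) and Claim \ref{basic}(ii) give
\begin{equation}\label{sumx}
|\B|\leq\sum_{B\in\B}x(B)\leq 2s+k^2.
\end{equation}
Let $P_1$ consist of the pairs $p$ for which $B_p$ has a neighbour in $Z_p$, and let $P_2=P\mi P_1$.

\begin{claim}\label{first}
$|P_1|\leq 2(2s+k^2)$.
\end{claim}

\begin{proof}
Let $B=B_p\in\B$. Each $q\in P_1\mi\{p\}$ with $B_q=B$ gives an edge from $B$ to $Z_q\su Z\mi Y_p$, and different pairs $q$ give different edges. By (\ref{excess}), at most $x(B)+1$ pairs in $P_1$ have the block $B$. Now sum over $\B$ and use (\ref{sumx}).
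\end{proof}

\begin{claim}\label{second}
$|P_2|\leq (2s+k^2)+2ks$.
\end{claim}

\begin{proof}
If $p\in P_2$, then $e(B_p,A_p)\geq f(B_p)$. Each of the two parts forming $A_p$ is closed, so $B_p$ has neighbours in both. By Claim \ref{closed}, the block $B_p$ is not a good set, and so it is a single vertex lying in no good set. Let $S$ be the set of vertices arising in this way, and for $v\in S$ put $y(v)=e(v,A)-f(v)$. Adding the vertices of $S$ to $A$ one at a time, we obtain
$$\sum_{v\in S}y(v)\leq f(A)-f(A\cup S)\leq 2s.$$
Here $f(A\cup S)\geq 1$ by Claim \ref{basic}(i), because $A\cup S$ avoids the $k$ good sets that were set aside.

Fix $v\in S$, write $y=y(v)$, and take $p\in P_2$ with $B_p=\{v\}$. Then
$$0\leq e(v,A\mi A_p)\leq y\leq\deg(v)-f(v)=k-1.$$
So $v$ has neighbours in at most $y+2$ parts, and each pair in $P_2$ with the block $\{v\}$ is determined by two of these parts. As $y+3\leq 2k$, the number of such pairs is at most
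$$\binom{y+2}{2}=1+\frac{y(y+3)}{2}\leq 1+ky.$$
Summing over $S$ gives $|P_2|\leq |\B|+2ks$, and (\ref{sumx}) completes the proof.
\end{proof}

Since $k\geq 2$ and $s\geq 7k$, Claims \ref{first} and \ref{second} yield
$$|P|\leq (2k+6)s+3k^2\leq 5ks+3k^2<6ks.$$
This contradicts (\ref{many}) and proves Lemma \ref{extend}. \qed

\section*{Appendix}

We use Tur\'an's theorem in the following form: a graph with $N$ vertices and average degree at most $d$ has an independent set of size at least $N/(d+1)$. A similar auxiliary graph appears, for a different purpose, in \cite{mns}.

\begin{proof}[Proof of Lemma \ref{few}]
Let $T$ be the set of vertices of $H$ with no neighbour of degree $k$. Then $|T|\geq n-k\cdot\frac{n}{2k}=\frac n2$. For each vertex $v$ of degree greater than $k$, choose a set $N_v$ of $k+1$ of its neighbours. Form an auxiliary graph on $T$ by joining two vertices whenever some $N_v$ contains both. This graph has at most $\binom{k+1}{2}n$ edges, so its average degree is at most $2k(k+1)$. Hence it has an independent set $I$ with
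$$|I|\geq\frac{n}{4k^2+4k+2}\geq\frac{n}{7k^2}.$$
A vertex of degree $k$ has no neighbour in $I$, and for any other vertex $v$ we have $|N_v\cap I|\leq 1$. So every vertex of $H$ has at least $k$ neighbours outside $I$. Thus $H-I$ is non-empty and has minimum degree at least $k$.
\end{proof}

\end{document}
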